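\documentclass[aps,pre,amsmath,amssymb,10pt]{revtex4}
\begin{document}

\title{On the Degeneracy of Spin Ice Graphs of Arbitrary Parity, and Its Estimate via Lee--Yang Zeros}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a spin ice graph with $m$ spins and even degrees, the Bethe permanent locates the ground state degeneracy within a factor $2^{m/2}$. We construct lower and upper bounds that hold for degrees of any parity and can be tightened at will. Our main result concerns graphs of bounded degree in which every vertex is within a bounded distance of a vertex of odd degree. For these graphs the bounds converge exponentially fast, and the degeneracy can be computed to relative error $\delta$, deterministically, in time polynomial in $m$ and $1/\delta$. The proof establishes a gap, independent of the size of the graph, in the Lee--Yang zeros of a polynomial that counts ice states. On an arbitrary graph of bounded degree the same bounds are a factor $\exp[O(m/\log m)]$ apart after polynomial time, and only the spins far from all odd vertices contribute to this factor.
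\end{abstract}

\maketitle

\section{Introduction}

The ice rule leaves a frustrated system with exponentially many ground states \cite{bernal,pauling,lieb}, and the resulting entropy has been measured in magnetic spin ices \cite{ramirez}. In artificial spin ices the geometry is a matter of design \cite{colloq}. Many of the designs, from kagome ice to the lattices of mixed coordination \cite{morrison}, contain vertices of odd degree. It is therefore natural to ask how accurately the degeneracy can be determined on a general graph.

An ice state is an orientation of the edges in which indegree and outdegree are equal at even vertices and differ by one at odd vertices. Caravelli, Saccone and Nisoli \cite{csn} estimated the number $\epsilon(\mathcal G)$ of ice states when all degrees are even. They applied the Bethe approximation to Schrijver's permanental formula \cite{schrijver}, and obtained bounds a factor $2^{m/2}$ apart on a graph with $m$ edges.

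That factor is sharp for the Bethe permanent of general matrices \cite{ar}, but other deterministic methods have recently done better \cite{anari,np,dj,klm}. The best polynomial time guarantee that we know of is due to Kudria, Luo and Majid \cite{klm}. It is a factor $\exp[O(m(\log\log m)^2/\log m)]$, which improves to $\exp[O(m\log\log m/\log m)]$ when rows and columns have boundedly many nonzero entries. Closed-form bounds for even degrees go back to Refs.~\cite{liebwu,schrijver,lasvergnas} and were refined in Refs.~\cite{imz,svy}.

Arbitrarily small relative error is attainable with randomized algorithms \cite{mw}. Deterministically, it is attainable for 3-regular graphs, where the count is an Ising partition function at high temperature \cite{lss}. The general deterministic schemes for log-concave degree constraints \cite{hlqz,shaoshi} require degree zero to be allowed, whereas the ice rule forbids indegree zero.

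In this paper we show that odd vertices remove the need for randomness. Let $\mu_R$ be the number of edges whose endpoints are both farther than $R$ from every odd vertex, and let the degrees be at most $\Delta$. In time $m\Delta^{O(K)}$ we compute a number $U_K$ such that, for every $R$ and all $K\ge1/\kappa$,
\begin{equation}
U_K-\frac{8\mu_R}{K}-m\,e^{-\kappa K}\le\ln\epsilon(\mathcal G)\le U_K ,
\label{eq:main}
\end{equation}
where $\kappa>0$ depends only on $\Delta$ and $R$. For $\mu_R=0$ this is a deterministic fully polynomial time approximation scheme (FPTAS). To our knowledge none was known, even for 5-regular graphs. For all graphs of bounded degree, including those of even degree, it removes the factor $\log\log m$ from the guarantee of Ref.~\cite{klm}.

In the first part of the paper we encode the degeneracy in a polynomial with zeros on the unit circle. For even degrees this polynomial and the location of its zeros are due to Bencs, Borb\'enyi and Csikv\'ari \cite{bc,bbc}, building on Wagner \cite{wagner}. The difficulty is that the degeneracy is the value at $z=1$, which is itself on the circle. The new step is a proof that odd vertices keep the zeros away from this point.

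In the second part we turn the gap into bounds, using the interpolation method of Barvinok \cite{barvinok} and Patel and Regts \cite{pr}. We then apply the bounds to periodic lattices and to Pauling's estimate.

\section{Graph theory for spin ice of arbitrary parity}

Let $\mathcal G=(V,E)$ have $m\ge1$ edges and degrees $d_v\le\Delta$, with $\Delta\ge2$. Parallel edges are allowed. A self-loop only doubles the degeneracy, so we assume that there are none. The spin ice Hamiltonian is
\begin{equation}
H=J\sum_v Q_v^2,\qquad J>0,
\end{equation}
where $Q_v$ is the indegree of $v$ minus its outdegree. Its ground states are the orientations with $|Q_v|\le1$ at all vertices. We write $k_v=\lceil d_v/2\rceil$, so that Pauling's estimate of their number is
\begin{equation}
\epsilon_{\rm P}(\mathcal G)=\prod_v 2^{-d_v/2}\binom{2k_v}{k_v}.
\end{equation}

\subsection{Networks and colourings}

A \textit{network} is a finite set of vertices, each carrying an even number of \textit{legs}. Some disjoint pairs of legs, at distinct vertices, form \textit{edges}. The remaining legs are \textit{free}. Distances are measured along edges.

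We turn $\mathcal G$ into a network by adding one free leg at each odd vertex, so that $v$ has $2k_v$ legs. The ice states of $\mathcal G$ then correspond bijectively to the orientations of edges and free legs that have $k_v$ incoming legs at each $v$.

A \textit{colouring} $\sigma$ assigns $\pm1$ to each edge and each free leg. The two legs of an edge inherit its colour. Colours are auxiliary variables and should not be confused with the spins. Let $f_v(\sigma)$ be the number of ways to split the legs at $v$ into pairs of equal colour, with $f_v=1$ if $v$ has no legs. For a set $M$ of edges, which we call \textit{marked}, define
\begin{equation}
P_M(z)=\sum_\sigma z^{|\{e\in M:\ \sigma_e=-1\}|}\prod_v f_v(\sigma),\qquad P=P_E .
\end{equation}
For the network of $\mathcal G$, summing over the colours of the free legs gives
\begin{equation}
P(z)=\sum_{F\subseteq E}z^{|F|}\prod_v w_{d_v}\big(d_F(v)\big),
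\label{eq:subgraph}
\end{equation}
where $d_F(v)$ is the degree of $v$ in $F$. For even $d$ we have $w_d(j)=(j-1)!!\,(d-j-1)!!$ if $j$ is even, and $w_d(j)=0$ otherwise, with $(-1)!!=1$. For odd $d$ we have $w_d(j)=w_{d+1}(j)+w_{d+1}(j+1)$.

For instance $w_3=(3,1,1,3)$, and the complete graph on four vertices has
\[
P(z)=81+54z+39z^2+36z^3+39z^4+54z^5+81z^6 .
\]

\subsection{Degeneracy and zeros: general facts}

The following facts concern the network of $\mathcal G$ and any $M\subseteq E$.

\textbf{Remark 1} \textit{The degeneracy is the value at $z=1$:}
\begin{equation}
P_M(1)=\epsilon(\mathcal G)\prod_v k_v! .
\label{eq:atone}
\end{equation}

This is the double counting of Ref.~\cite{liebwu}. Choose a pairing of the legs at every vertex. It splits the network into strands, each of which is either closed or ends in two free legs. Each strand has two monochromatic colourings and two consistent directions. Summing $2^{\#\text{strands}}$ over all pairings therefore gives $P_M(1)$. It also counts the ice states together with a matching of incoming to outgoing legs at every vertex, which is the right-hand side of eqn.~(\ref{eq:atone}). In the example above, $P(1)=384=24\cdot2^4$.

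The number of open strands is half the number of odd vertices, and there are $\prod_v(2k_v-1)!!$ pairings. The same count thus gives
\begin{equation}
\epsilon(\mathcal G)=\epsilon_{\rm P}(\mathcal G)\,\mathbb E\big[2^{\#\text{closed strands}}\big],
\label{eq:pauling}
\end{equation}
where the average is over uniformly random pairings.

\textbf{Remark 2} \textit{$P_M$ has degree $|M|$, and all its zeros lie on the unit circle.}

We use two classical results.
\begin{itemize}
\item The Grace--Walsh--Szeg\H{o} theorem \cite{rs}: a symmetric multiaffine polynomial has no zero in the open unit polydisk if its diagonal has no zero in the open unit disk.
\item Asano's lemma \cite{asano}: if $A+Bz_1+Cz_2+Dz_1z_2\ne0$ for $|z_1|,|z_2|<1$, then $A+Dz\ne0$ for $|z|<1$.
\end{itemize}
Give each leg $a$ a variable $z_a$ that records the colour $-1$. A vertex with $2k$ legs has the polynomial $\sum_{\rm pairings}\prod_{\{a,b\}}(1+z_az_b)$, whose diagonal is $(2k-1)!!\,(1+z^2)^k$. The product over all vertices therefore has no zero in the polydisk. Applying Asano's lemma to the two legs of each edge, we obtain a polynomial with one variable per edge and per free leg, and with no zero in the polydisk.

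This polynomial has nonnegative coefficients and a positive constant term. By Hurwitz's theorem, it remains free of zeros when any of its variables are set to $1$. Hence $P_M(z)\ne0$ for $|z|<1$. Reversing all colours gives $P_M(z)=z^{|M|}P_M(1/z)$, and the claim follows.

We write the zeros as $e^{i\alpha}$ with $\alpha\in(-\pi,\pi]$. None has $\alpha=0$, because $P_M(1)>0$. Let $\mathcal N_M(\theta)$ be the number of zeros with $|\alpha|<\theta$, counted with multiplicity.

\textbf{Remark 3} \textit{If $\mu=m-|M|$, then $|\mathcal N_E(\theta)-\mathcal N_M(\theta)|\le3\mu$ for all but finitely many $\theta\in(0,\pi)$.}

Removing the mark from one edge replaces a polynomial $A(z)+zB(z)$ by $A(z)+B(z)$. By the proof of Remark 2, $A(z)+wB(z)\ne0$ for $|z|<1$, both when $|w|<1$ and when $w=1$. Thus $r=B/A$ satisfies $|r|\le1$ and $r\ne-1$ in the disk. It follows that $1+zr$ and $1+r$ have positive real part, so the argument of their ratio is at most $\pi$ in absolute value. Removing $\mu$ marks, and taking logarithms that are real at $z=0$, we get
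\[
|\mathrm{Im}\ln P(z)-\mathrm{Im}\ln P_M(z)|\le\pi\mu\qquad(|z|<1).
\]
Now let $z$ tend radially to a point $e^{i\theta}$ that is not a zero. A pair of zeros $e^{\pm i\alpha}$ contributes $\theta$ to the argument if $\theta<|\alpha|$, and $\theta-\pi$ otherwise. A zero at $-1$ contributes $\theta/2$. Hence $\mathrm{Im}\ln P_M$ tends to $|M|\theta/2-\pi\mathcal N_M(\theta)/2$. This gives $|\mathcal N_E-\mathcal N_M|\le2\mu+\mu\theta/\pi\le3\mu$.

\subsection{A gap in the zeros via odd vertices}

In general the zeros can approach $z=1$: a cycle has $P(z)=1+z^m$. We now show that this cannot happen if the marked edges are close to odd vertices. Fix an integer $R\ge0$ and set
\begin{equation}
D=\Delta+1,\qquad h_0=(64D)^{-3(R+1)} .
\end{equation}

\textbf{Theorem 1} (Lee--Yang gap) \textit{Suppose that every edge of $M$ has an endpoint within distance $R$ of an odd vertex. Then $P_M(e^{i\alpha})\ne0$ for $|\alpha|\le2h_0$.}

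The idea is to follow the strand that starts at a free leg. It picks up a small phase at each marked edge. However, whenever it is near a marked edge it is also near another free leg, where it has a definite probability of ending. This probabilistic picture is meaningful because the relevant partition functions are real, and we prove that they are positive by induction. As in the work of Heilmann and Lieb on matchings \cite{hl}, the induction is on ratios of partition functions.

Fix a real $h$ with $|h|\le h_0$. For a network $N$ with at most $D$ legs per vertex and marked set $M$, let
\begin{equation}
\Psi(N)=\sum_\sigma\prod_vf_v(\sigma)\prod_{e\in M}e^{ih\sigma_e}=e^{ih|M|}P_M(e^{-2ih}).
\end{equation}
We write $\langle\cdot\rangle_N$ for averages with these complex weights, and $\sigma_S=\prod_{a\in S}\sigma_a$. Reversing all colours conjugates every weight. Therefore $\Psi(N)$ is real, and $\langle\sigma_S\rangle_N$ is real when $|S|$ is even.

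We call $N$ \textit{admissible} if every marked edge has an endpoint within distance $R$ of a vertex with a free leg. A free leg $b$ is \textit{spare} if this remains true when $b$ is not counted. We denote by $\rho(N,b)\in\{0,1,\dots,\infty\}$ the distance from the vertex of $b$ to the nearest vertex with a free leg other than $b$.

Let $\eta(y)$ be the distance of $y\in\mathbb C$ from the interval $[0,1]$. This is a convex function of $y$. Finally, set $u_k=2^{k-5}$ and
\begin{equation}
\lambda_\rho=\begin{cases}\tfrac12(6D)^{-\rho-1}&\text{if }-1\le\rho\le2R+1,\\ 0&\text{if }\rho>2R+1 .\end{cases}
\end{equation}
Theorem 1 follows from part (i) of the next statement.

\textbf{Lemma} \textit{Let $N$ be admissible, and let $S$ be a set of $k$ free legs. Then}
\begin{enumerate}
\item[(i)] $\Psi(N)>0$;
\item[(ii)] $\eta(\langle\sigma_S\rangle_N)\le2u_k$;
\item[(iii)] \textit{if $b\in S$ is spare, then} $\eta(\langle\sigma_S\rangle_N)\le u_k\,(1-\lambda_{\rho(N,b)})$.
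\end{enumerate}

\textit{Proof.} We use induction on the number of legs, plus the number of edges, plus the number of marked edges. A network without legs has $\Psi=1$, and the claims are trivial. In all smaller admissible networks, (ii) gives
\begin{equation}
|\langle\sigma_S\rangle|\le2^{|S|},\qquad -\tfrac14\le\langle\sigma_a\sigma_{a'}\rangle\le\tfrac54
\label{eq:crude}
\end{equation}
for any set $S$ of free legs and any two distinct free legs $a,a'$.

To \textit{cut} an unmarked edge is to make its two legs $a,\bar a$ free. This preserves admissibility, because a path that used the edge now reaches a free leg earlier. If $X'$ is obtained from a network $X$ by one cut, then for any function $O$ of the colours
\begin{equation}
\Psi(X)\langle O\rangle_X=\Psi(X')\Big\langle O\,\frac{1+\sigma_a\sigma_{\bar a}}2\Big\rangle_{X'} .
\label{eq:cut}
\end{equation}

\textit{Step 1: removing one mark.} If $N$ has no marked edge, then (i) is clear, since all weights are nonnegative and the constant colourings have positive weight.

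Otherwise let $e=\{a,\bar a\}$ be marked. Let $N^0$ be $N$ with this mark removed, and let $N'$ be $N^0$ with $e$ cut. Both are admissible and smaller than $N$. By eqns.~(\ref{eq:cut}) and (\ref{eq:crude}),
\begin{equation}
|\langle\sigma_S\sigma_e\rangle_{N^0}|=\left|\frac{\langle\sigma_S(\sigma_a+\sigma_{\bar a})\rangle_{N'}}{1+\langle\sigma_a\sigma_{\bar a}\rangle_{N'}}\right|\le\tfrac43\cdot2\cdot2^{k+1}<6\cdot2^k .
\end{equation}
In particular $|\langle\sigma_e\rangle_{N^0}|<6$. Put $t=\tan h$, so that $|t|\le2h_0<1/12$. Then
\[
\Psi(N)=\cos h\;\Psi(N^0)\,\big(1+it\langle\sigma_e\rangle_{N^0}\big).
\]
The last factor is real, because both partition functions are real, and it is at least $1/2$. This proves (i). Moreover,
\begin{equation}
|\langle\sigma_S\rangle_N-\langle\sigma_S\rangle_{N^0}|
=|t|\left|\frac{\langle\sigma_S\sigma_e\rangle_{N^0}-\langle\sigma_S\rangle_{N^0}\langle\sigma_e\rangle_{N^0}}{1+it\langle\sigma_e\rangle_{N^0}}\right|
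\le24\,|t|\,2^k=768\,|t|\,u_k .
\label{eq:onemark}
\end{equation}
The same estimate holds in every smaller admissible network.

\textit{Step 2: removing the marks near a vertex.} Let $b\in S$ be a leg at the vertex $v$. Obtain $N^*$ from $N$ by unmarking all edges that have an endpoint within distance $R$ of $v$. There are at most $2D^{R+1}$ such edges, so eqn.~(\ref{eq:onemark}) gives
\begin{equation}
|\langle\sigma_S\rangle_N-\langle\sigma_S\rangle_{N^*}|\le3072\,D^{R+1}h_0\,u_k\le\lambda_{2R+1}\,u_k .
\label{eq:manymarks}
\end{equation}
The last inequality is equivalent to $6144\cdot36^{R+1}\le64^{3(R+1)}$, which holds because $6144\cdot36<64^3$.

Every marked edge of $N^*$ is joined to a free leg by a path of length at most $R$, and this path avoids $v$. Hence $N^*$ remains admissible if we cut edges at $v$ and delete pairs of free legs at $v$. In $N^*$ and in all networks obtained in this way, the free legs at $v$ and the newly created free legs are spare.

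\textit{Step 3: following the strand.} We expand $f_v$ in $N^*$ according to the partner $c$ of $b$. Let $N_c$ be $N^*$ with $b$ and $c$ deleted. If $c$ lies on an edge, the other leg $\bar c$ of that edge becomes free. By Step 2, each $N_c$ is admissible, and it is smaller than $N$. No edge at $v$ is marked, so
\begin{equation}
\langle\sigma_S\rangle_{N^*}=\sum_c\pi_c\,y_c,\qquad \pi_c=\frac{W_c}{\sum_{c'}W_{c'}},
\label{eq:convex}
\end{equation}
where the terms are as follows.
\begin{itemize}
\item If $c$ lies on an edge, then $W_c=\Psi(N_c)$ and $y_c=\langle\sigma_{S\setminus\{b\}}\sigma_{\bar c}\rangle_{N_c}$. The leg $\bar c$ is spare, so (iii) gives $\eta(y_c)\le u_k(1-\lambda_{\rho(N_c,\bar c)})$.
\item If $c$ is free, we sum over the common colour of $b$ and $c$ and find $W_c=2\Psi(N_c)$. We have $y_c=0$ if $c\notin S$, and $y_c=\langle\sigma_{S\setminus\{b,c\}}\rangle_{N_c}$ if $c\in S$. In the second case (ii) gives $\eta(y_c)\le2u_{k-2}$. In both cases $\eta(y_c)\le u_k/2=u_k(1-\lambda_{-1})$.
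\end{itemize}
By (i), all the $W_c$ are positive. Thus eqn.~(\ref{eq:convex}) is a convex combination.

We next compare the weights of two partners $c\ne c'$. Starting from $N^*$, cut whichever of $c,c'$ lie on edges, and then delete $b$ and $c$. Let $Y>0$ be the partition function of the resulting network. Deleting $b$ and $c'$ instead gives the same value, since $f_v$ is symmetric in the legs. Eqns.~(\ref{eq:cut}) and (\ref{eq:crude}) now give three cases.
\begin{itemize}
\item If both legs lie on edges, then $W_c$ and $W_{c'}$ belong to $[\frac38Y,\frac98Y]$.
\item If $c$ lies on an edge and $c'$ is free, then $W_c=Y$ and $W_{c'}\in[\frac34Y,\frac94Y]$.
\item If both legs are free, then $W_c=W_{c'}=2Y$.
\end{itemize}
Any two weights are therefore within a factor $3$ of each other, and
\begin{equation}
\pi_c\ge\frac1{3D}\qquad\text{for every }c .
\label{eq:lowerpi}
\end{equation}

\textit{Step 4: proof of (iii).} Let $b$ be spare, and write $\rho=\rho(N,b)$.

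Suppose first that $\rho>2R+1$. Then $N^*=N$. Indeed, a marked edge with an endpoint within distance $R$ of $v$ would place a free leg other than $b$ within distance $R+1+R$ of $v$. Every term of eqn.~(\ref{eq:convex}) has $\eta(y_c)\le u_k$, so (iii) follows by convexity.

Suppose now that $\rho\le2R+1$. If $\rho=0$, let $c$ be another free leg at $v$. If $\rho\ge1$, let $c$ lie on the first edge of a shortest path from $v$ to another free leg. The rest of this path avoids $v$, so $\rho(N_c,\bar c)\le\rho-1$. In either case $\eta(y_c)\le u_k(1-\lambda_{\rho-1})$, while all the other terms are at most $u_k$. Convexity and eqn.~(\ref{eq:lowerpi}) give
\[
\eta(\langle\sigma_S\rangle_{N^*})\le u_k\Big(1-\frac{\lambda_{\rho-1}}{3D}\Big)=u_k(1-2\lambda_\rho).
\]
Adding the error in eqn.~(\ref{eq:manymarks}), and using $\lambda_{2R+1}\le\lambda_\rho$, proves (iii).

\textit{Step 5: proof of (ii).} The case of empty $S$ is trivial. Otherwise take any $b\in S$. It is spare in $N^*$. We may apply (iii) to $N^*$, by induction if $N^*\ne N$ and by Step 4 if $N^*=N$. Together with eqn.~(\ref{eq:manymarks}), this gives $\eta(\langle\sigma_S\rangle_N)\le u_k+\lambda_{2R+1}u_k\le2u_k$. $\square$

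\section{Lower and upper bounds to spin ice degeneracy}

Let $e^{i\alpha_1},\dots,e^{i\alpha_m}$ be the zeros of $P$, and put $x_j=\sin^2(\alpha_j/2)\in(0,1]$. We have $P(z)=P(0)\prod_j(1-ze^{-i\alpha_j})$ with $P(0)=\prod_v(2k_v-1)!!$. Remark 1 then gives the exact formula
\begin{equation}
\ln\epsilon(\mathcal G)=S_0+\frac12\sum_{j=1}^m\ln x_j,\qquad S_0=m\ln2+\sum_v\ln\frac{(2k_v-1)!!}{k_v!}.
\label{eq:exact}
\end{equation}
We replace the logarithm by a polynomial that lies above it. With $T_K$ the Chebyshev polynomial, define
\begin{equation}
F_K(u)=(1-u)^K\,\frac{1-T_K(1-2u)}{2K^2u},\qquad q_K(x)=-\int_x^1\frac{1-F_K(u)}{u}\,du .
\end{equation}
For $u=\sin^2\vartheta$, the fraction in $F_K$ equals the normalized Fej\'er kernel $[\sin K\vartheta/(K\sin\vartheta)]^2$. In particular $F_K(0)=1$, so $q_K$ is a polynomial of degree $2K-1$ with rational coefficients. Our estimate is
\begin{equation}
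U_K(\mathcal G)=S_0+\frac12\sum_{j=1}^mq_K(x_j).
\label{eq:UK}
\end{equation}

\textbf{Theorem 2} \textit{For every integer $K\ge1$, the number $U_K$ can be computed deterministically with $m\Delta^{O(K)}$ arithmetic operations, and}
\begin{equation}
0\le U_K-\ln\epsilon(\mathcal G)\le\frac{2m}{K}.
\label{eq:general}
\end{equation}
\textit{Moreover, let $R\ge0$ and $\kappa=\frac12[64(\Delta+1)]^{-6(R+1)}$. Then for $K\ge1/\kappa$,}
\begin{equation}
U_K-\ln\epsilon(\mathcal G)\le\frac{8\mu_R}{K}+m\,e^{-\kappa K}.
\label{eq:refined}
\end{equation}

We prove the inequalities first, and then describe the computation.

\subsection{Approximating the number of ice states from the zeros}

By eqns.~(\ref{eq:exact}) and (\ref{eq:UK}),
\begin{equation}
U_K-\ln\epsilon(\mathcal G)=\frac12\sum_j\int_{x_j}^1\frac{F_K(u)}u\,du .
\label{eq:error}
\end{equation}
On $[0,1]$ we have
\[
0\le F_K(u)\le e^{-Ku}\min\Big\{1,\frac1{K^2u}\Big\}\le\frac{2}{1+K^2u}.
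\]
Thus the error is nonnegative, and the $j$th zero contributes at most $\phi(x_j)$ to it, where
\[
\phi(x)=\ln\Big(1+\frac1{K^2x}\Big).
\]

Sums of $\phi$ can be read off from the polynomial. Define $s$ by $\sinh(s/2)=1/K$, so that $s\le2/K$. For a zero $e^{i\alpha}$ with $x=\sin^2(\alpha/2)$,
\[
\frac{|1-e^{-s-i\alpha}|^2}{|1-e^{-i\alpha}|^2}=e^{-s}\Big(1+\frac1{K^2x}\Big).
\]
Let $x^M_j$ be defined from the zeros of $P_M$ as $x_j$ is from those of $P$. Multiplying over these zeros, we obtain
\begin{equation}
\sum_j\phi(x_j^M)=|M|\,s+2\ln\frac{P_M(e^{-s})}{P_M(1)} .
\label{eq:phisum}
\end{equation}
The coefficients of $P$ are nonnegative, so $P(e^{-s})\le P(1)$. Taking $M=E$ gives $\sum_j\phi(x_j)\le2m/K$, which proves eqn.~(\ref{eq:general}). This part does not use Theorem 1.

For eqn.~(\ref{eq:refined}), let $M$ consist of the edges with an endpoint within distance $R$ of an odd vertex, and write $\mu=\mu_R=m-|M|$. By Theorem 1, every $x_j^M$ exceeds $\sin^2h_0$, which is larger than $h_0^2/2=\kappa$. By Remark 3, at most $3\mu$ of the $x_j$ are smaller than $\kappa$.

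A zero with $x_j\ge\kappa$ contributes to eqn.~(\ref{eq:error}) at most
\[
\int_\kappa^\infty\frac{e^{-Ku}}{u}\,du\le\frac{e^{-\kappa K}}{\kappa K}\le e^{-\kappa K}.
\]
It remains to bound $I=\sum_{x_j<\kappa}\phi(x_j)$.

We have $P(1)=P_M(1)$ and $P(e^{-s})\le P_M(e^{-s})$. Hence eqn.~(\ref{eq:phisum}) gives
\begin{equation}
\sum_j\phi(x_j)-\sum_j\phi(x^M_j)\le\mu s\le\frac{2\mu}K .
\label{eq:diff}
\end{equation}
Let $\tilde\phi=\min\{\phi,\phi(\kappa)\}$, which agrees with $\phi$ at every $x_j^M$. We can write
\[
\sum_j\tilde\phi(x_j)=\int_0^{\phi(\kappa)}\#\{j:\ \phi(x_j)>\tau\}\,d\tau ,
\]
and likewise for $P_M$. Since $\phi$ is decreasing, Remark 3 shows that the two integrands differ by at most $3\mu$ for almost all $\tau$. (For $\tau<\phi(1)$ they equal $m$ and $m-\mu$.) Therefore
\begin{equation}
\sum_j\tilde\phi(x_j)\ge\sum_j\phi(x_j^M)-3\mu\,\phi(\kappa).
\label{eq:trunc}
\end{equation}
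Using the bound on the number of $x_j<\kappa$, and then eqns.~(\ref{eq:diff}) and (\ref{eq:trunc}), we conclude that
\[
I\le\sum_j\big[\phi(x_j)-\tilde\phi(x_j)\big]+3\mu\,\phi(\kappa)
\le\frac{2\mu}K+\frac{6\mu}{K^2\kappa}\le\frac{8\mu}K .
\]
This proves eqn.~(\ref{eq:refined}).

\subsection{Evaluating the bounds from connected subgraphs}

The zeros themselves are never computed. Since $x=(1-\cos\alpha)/2$, the sum in eqn.~(\ref{eq:UK}) is a rational linear combination of $p_l=\sum_j\cos l\alpha_j$ for $0\le l<2K$. Here $p_0=m$, and the other $p_l$ are determined by
\begin{equation}
\ln\frac{P(z)}{P(0)}=-\sum_{l\ge1}\frac{p_l}{l}\,z^l .
\end{equation}
We obtain these coefficients as in Ref.~\cite{pr}. For $B\subseteq E$, let $L_B(z)$ be the logarithm of the sum in eqn.~(\ref{eq:subgraph}), restricted to $F\subseteq B$ and divided by $P(0)$. Define
\begin{equation}
\Phi_C=\sum_{B\subseteq C}(-1)^{|C\setminus B|}L_B,\qquad\text{so that}\qquad L_E=\sum_{C\subseteq E}\Phi_C .
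\end{equation}
If each edge is given its own variable, then $\Phi_C$ collects the monomials of $L_E$ that involve exactly the edges of $C$. Hence $\Phi_C=O(z^{|C|})$. Moreover, $\Phi_C=0$ when $C$ is disconnected, because $L_B$ is additive over vertex-disjoint edge sets.

Only connected sets with fewer than $2K$ edges are therefore needed. There are $m\Delta^{O(K)}$ of them, and they can be listed in time of the same form \cite{pr}. Each $\Phi_C$ is computed to order $2K-1$ with $2^{O(K)}$ operations. All operations are on rationals with polynomially many bits, apart from the explicit logarithms in $S_0$. This completes the proof of Theorem 2. $\square$

\subsection{Applications}

For $0<\delta<1/3$, we choose $K=\lceil\kappa^{-1}\ln(m/\delta)\rceil$ in Theorem 2.

\textbf{Corollary 1} \textit{Fix $\Delta$ and $R$. In deterministic time polynomial in $m$ and $1/\delta$, one can compute lower and upper bounds to $\ln\epsilon(\mathcal G)$ whose difference is $\delta+O(\mu_R/\ln(m/\delta))$. In particular, there is an FPTAS for the graphs in which every vertex is within distance $R$ of an odd vertex.}

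All graphs of bounded odd degrees are covered with $R=0$. So is, for some $R$, any connected periodic lattice with an odd vertex in its unit cell. Neither periodicity nor planarity is required.

The FPTAS also applies to some graphs with even degrees only. Suppose that such a graph is simple, that one vertex $v_0$ of arbitrary degree is within distance $R+1$ of all the others, and that the others have bounded degree. The odd vertices of $\mathcal G-v_0$ are the neighbours of $v_0$, and its ice states extend uniquely to the deleted edges. The charge at $v_0$ then vanishes, because the total charge is zero. Thus $\epsilon(\mathcal G)=\epsilon(\mathcal G-v_0)$, and Corollary 1 applies.

For the square, triangular and cubic lattices studied in Ref.~\cite{csn}, and for all other graphs, eqn.~(\ref{eq:general}) applies. Already $K=6$ gives a logarithmic width $m/3$, which is below the width $(m\ln2)/2$ guaranteed by the Bethe permanent. Taking $K$ of order $\log m/\log\Delta$ gives the width $O(m\log\Delta/\log m)$ in polynomial time.

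As a last application, we consider finite-size effects and Pauling's estimate.

\textbf{Corollary 2} \textit{Let $\mu_R=0$ and $K\ge1/\kappa$. Let $\mathcal G'$ be a $t$-fold cover of $\mathcal G$ in which every cycle of $\mathcal G$ shorter than $2K$ lifts to cycles of the same length. Then}
\begin{equation}
\big|\ln\epsilon(\mathcal G)-t^{-1}\ln\epsilon(\mathcal G')\big|\le m\,e^{-\kappa K}.
\label{eq:cover}
\end{equation}
\textit{If $\mathcal G$ has no cycle shorter than $2K$, then}
\begin{equation}
0\le\ln\epsilon(\mathcal G)-\ln\epsilon_{\rm P}(\mathcal G)\le m\,e^{-\kappa K}.
\label{eq:girth}
\end{equation}

\textit{Proof.} Every connected edge set $C$ of $\mathcal G$ with fewer than $2K$ edges lifts to $t$ disjoint copies. Every connected edge set of $\mathcal G'$ of that size is one of these copies. Since $\Phi_C$ depends only on $C$ and on the degrees of its vertices, $U_K(\mathcal G')=tU_K(\mathcal G)$. The cover also has $\mu_R=0$, so Theorem 2 applied to both graphs gives eqn.~(\ref{eq:cover}).

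For eqn.~(\ref{eq:girth}) we use the standard fact that $\mathcal G$ has covers of arbitrarily large girth $g'$. Such a cover has at most $tm/g'$ closed strands. By eqn.~(\ref{eq:pauling}), $t^{-1}\ln\epsilon(\mathcal G')$ then tends to $\ln\epsilon_{\rm P}(\mathcal G)$ as $g'\to\infty$. The lower bound is immediate from eqn.~(\ref{eq:pauling}). $\square$

Thus, for a connected periodic lattice with an odd vertex, the entropy per spin on a torus of linear size $L$ converges exponentially in $L$. The error of Pauling's estimate is exponentially small in the girth. Without odd vertices the latter statement is false: on a cycle of length $g$, the error per spin is $(\ln2)/g$.

\section{Conclusions}

We have given lower and upper bounds to the degeneracy of spin ice graphs with degrees of any parity. They are compared with earlier guarantees in Table~\ref{tab:res}. In the first part of the paper we proved that odd vertices open a gap in the Lee--Yang zeros, uniformly in the size of the graph. In the second part we used the gap to show that only spins far from odd vertices limit the accuracy of a deterministic polynomial time estimate. When there are no such spins, any relative accuracy can be reached.

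Two limitations should be stated. First, our constant $\kappa$ is extremely small and we have not tried to optimize it, so the FPTAS is a theoretical guarantee whose exponent grows quickly with $\Delta$ and $R$. Second, we do not obtain an FPTAS for general graphs of even degree. There the zeros can accumulate at $z=1$, and the problem remains open.

\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
\textit{Method} & \textit{Graphs of bounded degree} & \textit{Logarithmic width}\\
\hline
Bethe permanent \cite{csn} & even degrees & $(m\ln2)/2$\\
Ref.~\cite{klm} & even degrees & $O(m\log\log m/\log m)$\\
Theorem 2 & all & $O(m/\log m)$\\
Corollary 1 & all & $\delta+O(\mu_R/\log(m/\delta))$\\
Corollary 1 & $\mu_R=0$ & any $\delta>0$\\
\hline
\end{tabular}
\caption{Guaranteed difference between the upper and lower bounds to $\ln\epsilon(\mathcal G)$, for deterministic algorithms running in time polynomial in $m$ and $1/\delta$, with $\Delta$ and $R$ fixed.}
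\label{tab:res}
\end{table}

\end{document}
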